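# Quasiminimal abstract elementary classes without countability or intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vasey showed that an abstract elementary class (AEC) is essentially one of Zilber's quasiminimal pregeometry classes if it has countable Löwenheim–Skolem number, a prime model, closure under intersections, and a unique generic type over countable models. We show that existence and uniqueness of the generic type, in any one cardinal λ ≥ LS(K), already gives the structure theory. It implies a pregeometry, amalgamation, excellence, tameness and arbitrarily large models, and each joint embedding class is categorical in every cardinal above λ. The same method proves Shelah's categoricity conjecture in ZFC, with the Hanf threshold, for AECs with amalgamation that admit intersections.

## 1. Introduction

### Previous results

Vasey [V1] calls an AEC K *quasiminimal* if:

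1. LS(K) = ℵ₀;
2. K has a prime model;
3. K admits intersections;
4. there is at most one nonalgebraic Galois type over each countable model.

It is *unbounded* if it contains a strictly increasing ω-chain. His main theorem [V1, Theorem 4.17] says that a functorial expansion of such a class is a quasiminimal pregeometry class. Hence its models are determined by their dimension, and an unbounded class is categorical in every uncountable cardinal [V1, Corollary 4.18].

This rests on Zilber's categoricity theorem [Z, Ki] and on the theorem of Bays, Hart, Hyttinen, Kesälä and Kirby [BHHKK] that Zilber's excellence axiom is redundant; see also Haykazyan [H]. These results require closures of finite sets to be countable. The proof in [BHHKK], for example, uses back-and-forth arguments and a count of types in countable models.

The general transfer theorems need hypotheses of a different kind. Write $H(\lambda)=\beth_{(2^\lambda)^+}$.

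* Let K have amalgamation and arbitrarily large models, and be categorical in some μ > LS(K). Then K is categorical in every κ ≥ min(μ, H(LS(K))) in each of two cases.
  * K is LS(K)-tame and has primes, a weakening of admitting intersections ([V2, Theorem 10.9], building on [GV]).
  * The weak generalized continuum hypothesis holds and $\mu\ge \mathrm{LS}(K)^{+\omega}$ ([V4, Corollary 9.7], building on [SV]).
* A 2026 preprint [O1] proves eventual categoricity for all AECs in ZFC, with no numerical bound on the threshold. Its companion [O2] shows that under CH the threshold H(LS(K)) can fail.

### New results

All our results are theorems of ZFC. The first removes axioms 1–3 from the unbounded case of Vasey's theorem. It assumes neither amalgamation nor the existence of large models.

**Theorem A.** *Let K be an AEC and λ ≥ LS(K). Suppose that $K_\lambda\neq\emptyset$ and that there is exactly one nonalgebraic Galois type over each $M\in K_\lambda$. Then:*

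1. *The models in $K_{\ge\lambda}$ carry pregeometries, preserved by embeddings, with $|\mathrm{cl}(A)|\le |A|+\lambda$. Strong submodels of size at least λ are closed. Closed sets of dimension at least λ are strong submodels.*
2. *Let $M\le N$ and $M'\le N'$ be in $K_{\ge\lambda}$. Let $f:M\cong M'$, and let h be a bijection from a basis of N over M to a basis of N′ over M′. Then $f\cup h$ extends to an isomorphism $N\cong N'$.*
3. *$K_{\ge\lambda}$ has amalgamation, no maximal models, and exactly one nonalgebraic type over every model. It is λ-tame for tuples of length at most λ.*
4. *For every μ > λ, the number of isomorphism types in $K_\mu$ equals the number of joint embedding classes of $K_\lambda$. In particular, if $K_\lambda$ has joint embedding, then K is categorical in every μ > λ.*
5. *Every model in $K_\lambda$ has an extension $M_0\in K_\lambda$ such that the AEC of extensions of $M_0$, with constants for $M_0$, admits intersections. If λ = ℵ₀, this AEC is quasiminimal and unbounded, so it expands functorially to a quasiminimal pregeometry class.*

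If we keep intersections, we can also allow maximal models. Thus axiom 1 can simply be deleted from Vasey's classification.

**Theorem B.** *Let K be an AEC that admits intersections, has a prime model, and has at most one nonalgebraic type over each model of size at most LS(K). Then the intersection closure is a pregeometry on each model, and every bijection between bases of two models extends to an isomorphism. If K is unbounded, it has exactly one model of each dimension, up to isomorphism.*

The third theorem has no minimality hypothesis. For classes admitting intersections, it removes tameness from the first transfer theorem above. It removes both the cardinal arithmetic and the bound $\mathrm{LS}(K)^{+\omega}$ from the second.

**Theorem C.** *Let K be an AEC that admits intersections and has amalgamation and arbitrarily large models. If K is categorical in some μ > LS(K), then it is categorical in every κ ≥ min(μ, H(LS(K))).*

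To my knowledge, Theorems A and C are new even for LS(K) = ℵ₀, and Theorem B is new for every uncountable LS(K).

Some examples show the limits of these statements.

* Sets with a unary predicate have joint embedding and two nonalgebraic types over each model, but are categorical in no infinite cardinal.
* Algebraically closed fields of characteristic 0 show that A(4) can fail at μ = λ.
* The class of infinite sets shows that A(5) needs the constants.
* Intersections cannot be dropped from Theorem C. The Hart–Shelah classes have amalgamation and arbitrarily large models, and are categorical exactly in ℵ₀, …, ℵₙ [HS, BK].

### Method

Section 2 gives a proof of excellence that uses only a countable *basis*, whatever the size of its closure. The main step is an approximate version of Moore's argument that simplicial groups satisfy the Kan condition. Its use of conjugation is related to the commutator argument of [BHHKK, §6]. The passage to larger bases is Shelah's induction [S1], as used in [Z, Ki].

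Section 3 replaces intersections by a closure operator defined from zigzags of embeddings. Sections 4 and 5 are independent of Section 3.

### Conventions

We write ≤ for the strong submodel relation, |M| for cardinality, and Aa for A ∪ {a}. Embeddings are strong embeddings.

For $M\le N_1,N_2$, call $(a_1,N_1)$ and $(a_2,N_2)$ equivalent if $N_1,N_2$ have an amalgam over M that identifies $a_1$ with $a_2$. *Galois types* over M are the classes of the transitive closure of this relation. The type of a is *nonalgebraic* if a ∉ M. A class is *λ-tame* if types over models of size at least λ are determined by their restrictions to strong submodels of size λ.

K *admits intersections* if $\mathrm{icl}^N(A)=\bigcap\{M\le N: A\subseteq M\}$ is a strong submodel of N for all A ⊆ N ∈ K. In that case we use the following facts [V1, Facts 3.5, 3.7 and 3.9].

* The operator icl has finite character and is unchanged on passing to a strong extension.
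* Elements a, b have the same type over M if and only if some isomorphism icl(Ma) ≅ icl(Mb) fixes M pointwise and sends a to b.

## 2. The lifting theorem

Consider a class of *spaces*, that is, sets with a closure operator cl of finite character. Suppose we are also given the following data.

* Each space has a nonempty family of *free* subsets, closed under taking subsets.
* For any two spaces there is a family of *admissible maps*. These are bijections from a closed subset of the first space onto a closed subset of the second, and they commute with closure. Admissible maps include identities, and are closed under inverses, composition, restriction to closed subsets and unions of chains.

Let h be an injection from a free set B into a free set. A *lift* of h is an admissible map cl(B) → cl(hB) extending h. We assume two axioms.

**(F)** Every bijection h between finite free sets has a lift, and every lift of a restriction of h extends to a lift of h.

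**(S)** If there is an infinite free set, then there is a free set $Z\sqcup\{c_0,c_1,\dots\}$, with Z countably infinite and the $c_i$ distinct, with the following property. The map fixing Z and sending each $c_i$ to $c_{i+1}$ has a lift that is the identity on cl(Z).

**Theorem 2.1.** *Assume (F) and (S), and let h : B → B′ be a bijection between free sets of any cardinality.*

*(a) The map h has a lift, and every lift of a restriction of h extends to a lift of h.*

*(b) (Excellence.) Let B be infinite, let n ≥ 1, and let $a_1,\dots,a_n\in B$ be distinct. Let $f_i$ be a lift of $h|(B\setminus\{a_i\})$. If $f_i$ and $f_j$ agree on $\mathrm{cl}(B\setminus\{a_i,a_j\})$ for all i, j, then some lift of h extends every $f_i$.*

*(c) Let B = Y ∪ Y′ with Y ∩ Y′ infinite. If lifts f of h|Y and f′ of h|Y′ agree on cl(Y ∩ Y′), then some lift of h extends both.*

**Proof.**

**Step 0: two consequences of the axioms.** Iterating (F) and taking a union gives:

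> (F′) Every injection between countable free sets has a lift. It can be chosen to extend any given lift of a finite restriction.

We also have:

> (S′) Let B be a countable free set, let W ⊆ B be infinite and coinfinite, and let b ∈ B∖W. Then some injection B → B∖{b} has a lift that is the identity on cl(W).

To see this, let u be the lift given by (S). Choose a bijection from B to $Z\sqcup\{c_i:i<\omega\}$ that takes W onto Z and b to $c_0$. By (F′) it has a lift g. Then $g^{-1}ug$ is as required.

**Step 1: (b) for countable B.** We use induction on n. Put
$$A=\{a_1,\dots,a_{n-1}\},\qquad b=a_n,\qquad X=B\setminus\{b\}.$$
There is a lift g of h extending $f_1,\dots,f_{n-1}$. This follows from the induction hypothesis if n > 1, and from (F′) if n = 1.

For A ⊆ Y ⊆ B, let G(Y) be the group of lifts of $\mathrm{id}_Y$ that are the identity on cl(Y∖{a}) for every a ∈ A. Each member of G(Y) maps cl(W) onto itself for every W ⊆ Y.

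Compatibility of the $f_i$ gives $\sigma:=g^{-1}f_n\in G(X)$. It suffices to extend σ to some τ ∈ G(B), since gτ then extends every $f_i$.

Let r be a lift of an injection B → Y that fixes A pointwise. For δ ∈ G(Y), put $\delta^r=r^{-1}\delta r$. This is defined because δ preserves cl(rB). It belongs to G(B), because r maps cl(B∖{a}) into cl(Y∖{a}) for a ∈ A. For W ⊆ B we have:

* (i) if r is the identity on cl(W), then $\delta^r$ agrees with δ on cl(W);
* (ii) if δ is the identity on cl(rW), then $\delta^r$ is the identity on cl(W).

Choose finite sets $A\subseteq F_0\subseteq F_1\subseteq\cdots$ with union X. Choose an infinite, coinfinite U ⊆ X, and put $U_k=U\cup F_k$.

By (S′), some injection B → X has a lift $s_k$ that is the identity on $\mathrm{cl}(U_k)$. By (i), the element $\sigma_k:=\sigma^{s_k}$ of G(B) agrees with σ on $\mathrm{cl}(U_k)$.

By (F′), some injection B → B that maps X into $U_k$ has a lift $r_k$ that is the identity on $\mathrm{cl}(F_kb)$.

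We now correct the approximations $\sigma_k$ so that they converge. We construct $\tau_k\in G(B)$ such that
$$\tau_k=\sigma\ \text{ on }\mathrm{cl}(U_k),\qquad \tau_{k+1}=\tau_k\ \text{ on }\mathrm{cl}(F_kb).\tag{1}$$
Put $\tau_0=\sigma_0$. Given $\tau_k$, put
$$\varepsilon=\tau_k^{-1}\sigma_{k+1},\qquad \rho=\varepsilon^{r_k},\qquad \tau_{k+1}=\sigma_{k+1}\rho^{-1}.$$

The map ε is the identity on $\mathrm{cl}(U_k)$. By (ii), ρ is the identity on cl(X). Hence $\tau_{k+1}=\sigma_{k+1}=\sigma$ on $\mathrm{cl}(U_{k+1})$.

By (i), ρ and ε restrict to the same permutation of $\mathrm{cl}(F_kb)$. On that set, therefore, $\tau_{k+1}=\sigma_{k+1}\varepsilon^{-1}=\tau_k$. This proves (1).

Let $\tau=\bigcup_k\tau_k|\mathrm{cl}(F_kb)$. By finite character, τ is an admissible permutation of cl(B). It lies in G(B), since every $\tau_k$ does. It extends σ, since each element of cl(X) lies in some $\mathrm{cl}(F_k)\subseteq \mathrm{cl}(U_k)$.

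**Step 2: (b) in general.** We use induction on κ = |B|, for all n at once. Let κ be uncountable. Write B as the union of a continuous chain $(B_\alpha)_{\alpha<\kappa}$, where $B_0$ is countably infinite and contains the $a_i$, and $B_{\alpha+1}=B_\alpha\sqcup\{x_\alpha\}$. Each $B_\alpha$ has size less than κ.

We build a chain of lifts $g_\alpha$ of $h|B_\alpha$, with $g_\alpha=f_i$ on $\mathrm{cl}(B_\alpha\setminus\{a_i\})$ for each i. Step 1 gives $g_0$, and at limits we take unions. At a successor stage, apply the induction hypothesis to $B_{\alpha+1}$ with the n + 1 points $a_1,\dots,a_n,x_\alpha$. The given lifts are $f_i|\mathrm{cl}(B_{\alpha+1}\setminus\{a_i\})$ for i ≤ n, together with $g_\alpha$, and they are compatible. The union of the $g_\alpha$ is the required lift.

**Step 3: (a) and (c).** For (a), the empty map has a lift by (F). To extend a given lift, add the missing points of B one at a time and take unions at limits. Use (F) while the current set is finite, and (b) with n = 1 when it is infinite.

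For (c), suppose first that Y = B∖{b}. Starting from f′, we build a chain of lifts $g_W$ of h|W, for Y′ ⊆ W ⊆ B, that agree with f on cl(W∖{b}). To add a point x, apply (b) to Wx with the two lifts $g_W$ and f|cl(Wx∖{b}). Take unions at limits.

In general, start from f and build lifts $g_W$, for Y ⊆ W ⊆ B, that agree with f′ on cl(W ∩ Y′). To add a point x, apply the special case to the two sets W and (W ∩ Y′) ∪ {x}. ∎

## 3. Proof of Theorem A

Assume the hypotheses of Theorem A. All models in this section belong to $K_{\ge\lambda}$. Each model in $K_\lambda$ has a proper extension in $K_\lambda$, by the hypothesis and the Löwenheim–Skolem axiom.

### 3.1. The closure operator

A *transport* t : N ⇀ N′ is a partial map obtained by composing finitely many embeddings and inverses of embeddings between models. It has its natural domain, which may be empty. Transports are isomorphisms between substructures, and they are closed under composition and inversion. They have two further properties.

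**(T1)** If M ≤ N and M ⊆ dom t, then tM ≤ N′.

**(T2)** If $M\in K_\lambda$, M ≤ N, M ≤ N′, a ∈ N∖M and a′ ∈ N′∖M, then some transport N ⇀ N′ fixes M pointwise and sends a to a′.

Property (T1) is clear for an embedding. For the inverse of an embedding it follows from coherence, and the general case follows by composition. Property (T2) holds because a and a′ have the same Galois type over M.

For finite A ⊆ N, define
$$\mathrm{cl}^N(A)=\bigcap\{\operatorname{dom}t:\ t\text{ is a transport from }N\text{ and }A\subseteq\operatorname{dom}t\}.$$
For arbitrary A, let $\mathrm{cl}^N(A)$ be the union of the closures of the finite subsets of A.

**Lemma 3.1.** *The operator $\mathrm{cl}^N$ is a closure operator of finite character. A transport t : N ⇀ N′ defined on A is defined on $\mathrm{cl}^N(A)$, and maps it onto $\mathrm{cl}^{N'}(tA)$. If M ≤ N, then M is closed and $\mathrm{cl}^M$ is the restriction of $\mathrm{cl}^N$. Finally, $|\mathrm{cl}^N(A)|\le|A|+\lambda$.*

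**Proof.** The operator is clearly extensive, monotone and of finite character. Let A be finite. A transport defined on A is defined on each finite A′ ⊆ cl(A), and hence on cl(A′). This gives idempotence.

Let $b\in\mathrm{cl}^N(A)$, and let u be a transport from N′ defined on tA. Then ut is defined on A, hence at b, so u is defined at tb. Thus $t(\mathrm{cl}^N A)\subseteq \mathrm{cl}^{N'}(tA)$. Applying this to $t^{-1}$ gives equality. Infinite A are handled by finite character.

The statement about M is the case where t is an inclusion. The bound then follows from the Löwenheim–Skolem axiom. ∎

Let A ⊆ N with |A| ≤ λ. A *generic point over* (A, N) is a triple (M, Q, c) such that
$$M\in K_\lambda,\qquad A\subseteq M\le N,\qquad M\le Q,\qquad c\in Q\setminus M.$$
Generic points always exist.

**Lemma 3.2.** *Let t : N ⇀ N′ be a transport defined on A, where |A| ≤ λ. Let (M, Q, c) and (M′, Q′, c′) be generic points over (A, N) and (tA, N′). Then some transport Q ⇀ Q′ extends t|A and sends c to c′.*

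**Proof.** The assertion passes to inverses. It also passes to composites, because generic points exist at the intermediate stages. So we may assume that t is an embedding.

Extend t|M to an isomorphism $e:Q\cong Q_1$, so that $tM\le Q_1$. Choose $M''\le N'$ in $K_\lambda$ containing tM ∪ M′. Choose a proper extension Q″ of M″, and c″ ∈ Q″∖M″. By coherence, tM and M′ are strong submodels of Q″.

By (T2), some transport $Q_1\rightharpoonup Q''$ fixes tM and sends e(c) to c″. Likewise, some transport Q″ ⇀ Q′ fixes M′ and sends c″ to c′. Compose these two transports with e. ∎

**Lemma 3.3.** *Let t : N ⇀ N′ be a transport defined on a finite set A. Let b ∈ N∖cl(A) and b′ ∈ N′∖cl(tA). Then some transport N ⇀ N′ extends t|cl(A) and sends b to b′.*

**Proof.** Some transport from N is defined on A but not at b. Write it as a composite of embeddings and inverses, and let v : N ⇀ Q be the longest initial part that is defined at b. The next step is the inverse of an embedding whose image contains vA but not vb. So some M ≤ Q in $K_\lambda$ contains vA and omits vb. Since M is closed, (M, Q, vb) is a generic point over (v(cl A), Q).

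Choose v′ : N′ ⇀ Q′ in the same way for tA and b′. Apply Lemma 3.2 to $v'tv^{-1}$ and the set v(cl A). We obtain a transport w : Q ⇀ Q′ that agrees with $v'tv^{-1}$ on this set and sends vb to v′b′. Then $(v')^{-1}wv$ is as required. ∎

The next lemma is the counterpart of [V1, Theorem 4.9].

**Lemma 3.4.** *The closure operator satisfies exchange.*

**Proof.** Suppose that a ∈ cl(Ab)∖cl(A) and b ∉ cl(Aa). We may assume that A is finite and that A, a, b lie in some $M\in K_\lambda$. Choose M < N < N′ in $K_\lambda$, and choose y ∈ N∖M and z ∈ N′∖N. We compute closures in N′.

Let x ∈ N∖cl(A). Then z ∉ cl(Ax), since N is closed. Two applications of Lemma 3.3 give a transport N′ ⇀ N′ that fixes A and sends (a, b) to (x, z). Hence x ∈ cl(Az). This shows that N ⊆ cl(Az).

By the chain axioms and Zorn's lemma, there is a maximal $M^*$ with $M\le M^*\le N$ and $y\notin M^*$. By (T2), some transport t : N′ ⇀ N fixes $M^*$ and sends z to y. Its domain contains cl(Az), and hence N. By (T1), tN ≤ N. But tN properly contains $M^*$, and it omits y because z ∉ N. This contradicts maximality. ∎

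So each model carries a pregeometry. Taking the union of a strictly increasing chain of length λ gives:

> (∗) Every $M\in K_\lambda$ has an extension $M'\in K_\lambda$ with dim(M′/M) = λ.

### 3.2. Applying the lifting theorem

Call two models *connected* if there is a transport between them, and fix one connected component. Its models are our spaces, and the independent sets are the free sets. A bijection between closed sets is *admissible* if its restriction to each finitely generated closed subset is the restriction of a transport.

By Lemma 3.1, admissible maps have the closure properties required in Section 2. Isomorphisms between strong submodels are admissible. Conversely, admissible maps are isomorphisms of structures, since the vocabulary is finitary.

*Axiom (F).* The restriction of any transport to cl(∅) is a lift of the empty map. Lemma 3.3 extends lifts one point at a time.

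*Axiom (S).* By (∗), the component contains some $M_0\in K_\lambda$ with a countably infinite independent subset Z. Choose $M_0<M_1<\cdots$ in $K_\lambda$ and $c_i\in M_{i+1}\setminus M_i$. Work in the union of this chain. The set $Z\cup\{c_i:i<\omega\}$ is independent.

We construct a chain of restrictions of transports
$$u_k:\mathrm{cl}(Zc_0\dots c_{k-1})\to \mathrm{cl}(Zc_1\dots c_k),\qquad u_k(c_i)=c_{i+1}\ \ (i<k),$$
starting with the identity $u_0$ of cl(Z). The domain of $u_k$ lies in $M_k$, which omits $c_k$. Its range lies in $M_{k+1}$, which omits $c_{k+1}$. So Lemma 3.2 gives $u_{k+1}$. The union of the $u_k$ witnesses (S).

Thus Theorem 2.1 holds in each component.

### 3.3. The five conclusions

**Part 2.** The four models are connected. If X is a basis of M, then f is a lift of f|X. Apply Theorem 2.1(a) to the bijection (f|X) ∪ h.

**Part 1.** It remains to show that cl(X) ≤ N whenever X ⊆ N is independent and |X| ≥ λ.

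Suppose first that |X| = λ. We may then assume that $N\in K_\lambda$. By (∗), choose $N<N_1<N_2$ in $K_\lambda$, each of dimension λ over the previous model. Both $N_1$ and cl(X) have dimension λ and codimension λ in $N_2$. By Theorem 2.1(a), some automorphism of $N_2$ takes $N_1$ onto cl(X). So $\mathrm{cl}(X)\le N_2$, and coherence gives cl(X) ≤ N.

For larger X, the set cl(X) is a directed union of such strong submodels of N, so it is a strong submodel too.

**Part 3.** Suppose that |N| > λ, and let B be a basis of N, so that |B| = |N|. For b ∈ B, the set cl(B∖{b}) is a proper strong submodel of N by part 1. It is isomorphic to N by Theorem 2.1(a). Hence N has a proper extension. So there are no maximal models, and every model has extensions of every larger cardinality.

Given $M\le N_1,N_2$, extend $N_1$ and $N_2$ to models of one cardinality greater than |M|. These have the same dimension over M, so by part 2 they are isomorphic over M. This proves amalgamation.

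Given also $a_i\in N_i\setminus M$, choose the bases over M to contain $a_1$ and $a_2$, and choose the bijection to send $a_1$ to $a_2$. This proves uniqueness of the nonalgebraic type.

For tameness, let |M| > λ. Let $\bar a_1,\bar a_2$ be tuples of length at most λ that have the same type over every strong submodel of M of size λ. By the above, we may assume that both lie in one N ≥ M with |N| > |M|.

Let X be a basis of M. Choose $X_0\subseteq X$ of size λ, and a set C of size at most λ that is independent over M, so that both tuples lie in $Q=\mathrm{cl}(X_0C)$. By part 1, $\mathrm{cl}(X_0)$ and Q are strong submodels of size λ. By amalgamation, there are $Q'\ge Q$ in $K_\lambda$ and an embedding f : Q → Q′ that fixes $\mathrm{cl}(X_0)$ and sends $\bar a_1$ to $\bar a_2$.

By part 2, we may identify Q′ over Q with $\mathrm{cl}(X_0CD)\le N$, where D is independent over M ∪ C. Now f(C) is independent over $X_0$, and $X\setminus X_0$ is independent over Q′. Hence f(C) is independent over X.

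Apply Theorem 2.1(c) with Y = X and $Y'=X_0\cup C$. It extends $\mathrm{id}_M\cup f$ to an isomorphism between the strong submodels cl(X ∪ C) and cl(X ∪ f(C)) of N. So the two tuples have the same type over M.

**Part 4.** By amalgamation, two models are connected exactly when they embed in a common model. By the Löwenheim–Skolem axiom, the components therefore correspond to the joint embedding classes of $K_\lambda$. By part 3, each component contains a model of each size μ > λ. All such models have dimension μ, so they are isomorphic by Theorem 2.1(a).

**Part 5.** By (∗), we can take $M_0$ of dimension λ. By part 1, the strong submodels containing $M_0$ are exactly the closed sets containing $M_0$. These are closed under intersections. With constants for $M_0$, the class has Löwenheim–Skolem number λ, has the prime model $M_0$, and has the same Galois types over its models as K. For λ = ℵ₀, apply [V1, Theorem 4.17]. ∎

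## 4. Proof of Theorem B

Here cl denotes icl. Uniqueness of the nonalgebraic type and the description of types in Section 1 give:

> (E) Let M ≤ N and M′ ≤ N′, where |M| ≤ LS(K). Let a ∈ N∖M and a′ ∈ N′∖M′. Then every isomorphism M ≅ M′ extends to an isomorphism cl(Ma) ≅ cl(M′a′) sending a to a′.

Suppose that exchange fails. Then a ∈ cl(Ab)∖cl(A) and b ∉ cl(Aa) for some a, b and finite A. Choose a maximal closed set M with A ⊆ M ⊆ cl(Aa) and a ∉ M. By (E), there is an isomorphism
$$f:\mathrm{cl}(Mb)\cong \mathrm{cl}(Ma)=\mathrm{cl}(Aa)$$
over M with f(b) = a. The closed subset cl(Aa) of cl(Mb) properly contains M and omits b. Its image under f contradicts the maximality of M. So cl is a pregeometry.

Take the models as spaces, independent sets as free sets, and isomorphisms between strong submodels as admissible maps. An embedding of the prime model preserves cl(∅), so all the structures $\mathrm{cl}^N(\emptyset)$ are isomorphic. Closures of countable sets have size at most LS(K), so iterating (E) gives both (F) and (S). By Theorem 2.1(a), every bijection between bases extends to an isomorphism.

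If K is unbounded, it has an infinite-dimensional model. Every such model is isomorphic to a proper strong submodel of itself, obtained by deleting one basis element. It therefore has a proper extension. Iterating gives models of arbitrarily large dimension, and closed subsets give all smaller dimensions. ∎

## 5. Proof of Theorem C

We follow the Baldwin–Lachlan strategy [BL]: find a minimal type, and show that its realizations generate the models. Put λ = LS(K).

### 5.1. Background

We use three standard facts about AECs; see [B] and [S3].

* An AEC with Löwenheim–Skolem number at most λ and a model of size at least H(λ) has arbitrarily large models.
* If it has arbitrarily large models, it has Ehrenfeucht–Mostowski models EM(I), of size at least |I|. The elements of EM(I) are the values of at most λ terms at increasing tuples from the linear order I. Equalities between these values depend only on the terms and the order pattern of the indices. Order embeddings induce strong embeddings.
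* Under amalgamation, λ⁺-saturated models are λ⁺-model-homogeneous. Two saturated extensions of M of the same size μ > |M| + λ are isomorphic over M.

By amalgamation, joint embeddability is an equivalence relation on K. The class of the model of size μ is an AEC that admits intersections, and it contains every model of size at least μ.

It also contains every N of size at least H(λ). Indeed, take M ≤ N of size λ. The AEC of extensions of M, with constants for M, has arbitrarily large models. So M has an extension of size μ.

We may therefore replace K by this class. Now K has joint embedding and no maximal models, and we work inside a monster model 𝔠. For an AEC with amalgamation and no maximal models that is categorical in μ > λ ≥ LS(K), the following are known.

* The model of size μ is Galois-saturated [V3, Theorem 0.1].
* There are at most λ Galois types over each model of size λ [S2, Claim 1.7].

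It follows that **every model N of size at least min(μ, H(λ)) is λ⁺-saturated**. Suppose instead that N omits a type q over some M ≤ N of size λ. The extensions of M that omit q form an AEC with Löwenheim–Skolem number λ. This AEC has a model of size μ, which contradicts saturation.

### 5.2. A minimal type

Call a type *big* if it has unboundedly many realizations in 𝔠. A big type has a big extension to every larger model, since the types over that model form a set.

**Lemma 5.1.** *Let N have size μ. There is a family 𝒞 of strong submodels of N of size λ such that:*

1. *every subset of N of size at most λ lies in a member of 𝒞;*
2. *𝒞 is closed under unions of chains of length at most λ;*
3. *every nonalgebraic type over a member of 𝒞 is big.*

**Proof.** By categoricity we may write N = EM(I), with I ⊆ N. Call an argument place of a term *essential* if changing just that entry of an increasing tuple, keeping it increasing, changes the value. By indiscernibility, this does not depend on the tuples chosen.

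The value of a term depends only on its essential entries. To see this, take two increasing tuples with the same essential entries. Each can be changed into their coordinatewise maximum one entry at a time, from right to left. Only inessential entries change.

For J ⊆ I, let E(J) be the set of values of terms whose essential entries all lie in J. Then E has finite character and |E(J)| ≤ |J| + λ. Let 𝒞 consist of the M ≤ N of size λ such that J = M ∩ I is infinite and
$$E(J)\subseteq M\subseteq \mathrm{EM}(J).$$
Closing off in ω steps gives property 1, and finite character gives property 2.

Let q be a nonalgebraic type over M ∈ 𝒞. By saturation, q is realized by some $t(\bar\imath)\in N\setminus M$. Some essential entry i of $\bar\imath$ lies outside J. Enlarge I by replacing i with an arbitrarily large interval containing i. Substituting the points of this interval for i gives distinct elements. They all realize q, since the resulting tuples have the same order type over J. So q is big. ∎

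The next proof is Shelah's tree argument for minimal types; compare [GV, §3].

**Lemma 5.2.** *There are $M_0\in K_\lambda$ and a big type p over $M_0$ that has exactly one big extension to each $M\ge M_0$ in $K_\lambda$.*

**Proof.** Suppose not. Fix N and 𝒞 as in Lemma 5.1, and let θ ≤ λ be least with $2^\theta>\lambda$.

We build a continuous chain $(R_\alpha)_{\alpha\le\theta}$ in 𝒞, and elements $a_\eta\notin R_\alpha$ for $\eta\in 2^\alpha$. Put $Q_\eta=\mathrm{icl}(R_\alpha a_\eta)$. We also build commuting embeddings $Q_{\eta|\beta}\to Q_\eta$ that fix $R_\beta$ and send $a_{\eta|\beta}$ to $a_\eta$. Start with any $R_0\in\mathcal C$ and any element outside it.

Suppose that stage α < θ is complete. The type of each $a_\eta$ over $R_\alpha$ is big, so it has two distinct big extensions to some model of size λ. By model-homogeneity, we can take this model inside N. Since $2^{|\alpha|}\le\lambda$, some $R_{\alpha+1}\in\mathcal C$ contains all these models. Choose realizations $a_{\eta0},a_{\eta1}\notin R_{\alpha+1}$ of the two extensions. Both have the same type as $a_\eta$ over $R_\alpha$, which gives the embeddings.

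At a limit α, take the direct limit along each branch $\eta\in2^\alpha$. It contains $R_\alpha$ as a strong submodel, so we can embed it in 𝔠 over $R_\alpha$. Let $a_\eta$ be the common image of the $a_{\eta|\beta}$. It lies in no $R_\beta$ with β < α, so $a_\eta\notin R_\alpha$.

The elements $a_\eta$, for $\eta\in2^\theta$, have distinct types over $R_\theta$. This contradicts stability in λ. ∎

Fix such $M_0$ and p. Let P be the class of realizations of p, and put
$$\langle A\rangle=\mathrm{icl}(M_0\cup A).$$
For finite A, let bcl(A) be the set of elements whose type over ⟨A⟩ is not big. For infinite A, take the union over the finite subsets. Lemmas 5.1 and 5.2 give the following for finite A.

**(P1)** The set bcl(A) has size at most λ, and it lies in every model of size μ that contains ⟨A⟩.

**(P2)** All elements of P∖bcl(A) have the same type over ⟨A⟩.

For (P1), note that bcl(A) is contained in any member of 𝒞 that contains ⟨A⟩.

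**Lemma 5.3.** *The operator bcl induces a pregeometry on P.*

**Proof.** The operator is extensive, monotone and of finite character. For finite A, the set bcl(bcl(A)) is invariant under Aut(𝔠/⟨A⟩). So none of its elements has a big type over ⟨A⟩. This gives idempotence.

Suppose that A is finite, a, b ∈ P, a ∈ bcl(Ab)∖bcl(A), and b ∉ bcl(Aa). Choose X ⊆ P∖bcl(A) of size λ⁺, and y ∈ P∖bcl(A ∪ X). For each x ∈ X, two applications of (P2) give an automorphism over ⟨A⟩ that sends (a, b) to (x, y). Thus X ⊆ bcl(Ay), which contradicts (P1). ∎

We now apply Section 2. The spaces are the models containing $M_0$, with the closure operator ⟨·⟩. The free sets are the bcl-independent subsets of P. The admissible maps are the isomorphisms over $M_0$ between closed sets. They extend to automorphisms of 𝔠, so (P2) gives (F).

Since p is big, every free set extends to free sets of all larger sizes. For (S), take a countably infinite free set Z. Choose $c_k$ to realize the big extension of p to $\langle Zc_0\dots c_{k-1}\rangle$. Then $Z\cup\{c_k:k<\omega\}$ is free. Moreover, $c_{k+1}$ realizes the big extension of p to $\langle Zc_1\dots c_k\rangle$. By uniqueness of big extensions, the identity of ⟨Z⟩ extends one point at a time to a lift of the shift.

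So Theorem 2.1 applies. In particular:

> (∗∗) If B and B′ are free and |B| = |B′|, then ⟨B⟩ ≅ ⟨B′⟩.

### 5.3. Generation

**Lemma 5.4.** *If X is free and |X| ≥ λ, then bcl(X) ⊆ ⟨X⟩.*

**Proof.** Let A ⊆ X be finite, and extend A to a free set B of size μ. By (P1) and finite character, bcl(A) ⊆ ⟨Y⟩ for some Y of size λ with A ⊆ Y ⊆ B.

By Theorem 2.1(a), an injection Y → X that fixes A has a lift that is the identity on ⟨A⟩. Extend this lift to an automorphism of 𝔠. It preserves bcl(A) and maps ⟨Y⟩ into ⟨X⟩. Hence bcl(A) ⊆ ⟨X⟩. ∎

Fix a free set X of size λ, and put $M_1=\langle X\rangle$.

**Lemma 5.5.** *Every $N\ge M_1$ has the form ⟨B⟩ for some free set B.*

**Proof.** By Lemma 5.4, any basis B ⊇ X of P ∩ N satisfies ⟨B⟩ = ⟨P ∩ N⟩. So it suffices to prove that N = ⟨P ∩ N⟩.

This equality holds for every extension of $M_0$ of size μ. Indeed, by saturation such a model is isomorphic over $M_0$ to ⟨Y⟩, where Y is free of size μ.

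Now let $N\ge M_1$ be arbitrary, and let c ∈ N. Choose a model of size μ that contains $M_1$ and c. By the two preceding paragraphs, it equals ⟨Y⟩ for some free Y ⊇ X, necessarily of size μ. Choose a finite A ⊆ Y with c ∈ ⟨A⟩.

The model ⟨(Y∖A) ∪ {c}⟩ also has size μ, so it is generated by its elements in P. By finite character, there are finite sets D ⊆ P and F ⊆ Y∖A such that
$$c\in\langle D\rangle\qquad\text{and}\qquad D\subseteq\langle Fc\rangle.$$
By (F), some automorphism σ of 𝔠 fixes ⟨A⟩ pointwise and maps F into X. It fixes c. Hence
$$\sigma D\subseteq P\cap\langle Xc\rangle\subseteq P\cap N\qquad\text{and}\qquad c\in\langle\sigma D\rangle.$$
So c ∈ ⟨P ∩ N⟩. ∎

Finally, let N have size κ ≥ min(μ, H(λ)). It is λ⁺-saturated, so it contains a copy of $M_1$ as a strong submodel. By Lemma 5.5, N ≅ ⟨B⟩ for some free set B. Since κ > λ, we have |B| = κ. By (∗∗), this determines N up to isomorphism. Models of size κ exist by hypothesis, so Theorem C is proved. ∎
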